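\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Nscr}{\mathscr{N}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Hom}{\operatorname{Hom}}
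\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\sign}{\mathrm{sgn}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The rational master formula via commutators]{From cuspidal $D$-modules to the rational master formula via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rational master formula, conjectured by Gorsky and Negu\c{t} and proved by Ma. The formula computes the bigraded Frobenius character of the finite-dimensional simple module $\Lrm_{m/n}$ of the rational Cherednik algebra, with its Hodge filtration, in terms of the generator $Q_{m,n}$ of the elliptic Hall algebra. We read off the character of the cuspidal $D$-module from a logarithmic Spencer complex on the Springer resolution. Counting the roots of a polynomial in one variable then shows that these characters obey the commutator recursion defining $Q_{m,n}$. The proof uses no derived commuting variety and no structure theorem for the shuffle algebra.
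\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The master formula and Cherednik algebras}
Haiman's master formula \cite{Hai02} says that the ring of diagonal coinvariants of $S_n$ has bigraded Frobenius character $\nabla e_n$. After a sign twist, this ring is an associated graded of a simple module over a rational Cherednik algebra \cite{Gor03}, and that module belongs to a family. For coprime positive integers $m,n$, let $\Hrm_{m/n}$ be the rational Cherednik algebra \cite{EG02} with parameter $m/n$ attached to the $(n-1)$-dimensional reflection representation of $S_n$. It has exactly one finite-dimensional simple module $\Lrm_{m/n}$ \cite{BEG03}. The diagonal coinvariants correspond to $m=n+1$.

\subsection{The elliptic Hall algebra and the rational master formula}
The elliptic Hall algebra \cite{BS12} acts on the ring $\Lambda$ of symmetric functions over $\C(q,t)$ \cite{FT11,SV13}. It has a generator $Q_{m,n}$ for each coprime pair, and $Q_{n+1,n}\cdot1=\nabla e_n$. Gorsky and Negu\c{t} \cite[Conjecture 5.5]{GN15} predicted that $Q_{m,n}\cdot 1$ is the character of $\Lrm_{m/n}$ for a suitable filtration. Ma \cite[Theorem A]{Ma24} proved this for a Hodge filtration $F$, which we recall in Section \ref{sec:basics}. Write $\Lrm_{m/n}(j)$ for the $j$-eigenspace of the Euler element and $\Frob$ for the Frobenius characteristic.

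\begin{maintheorem}[= Theorem \ref{thm:final}]\label{thm:A}
For all coprime positive integers $m,n$,
\[
\sum_{j,k}q^jt^k\Frob\bigl(\gr^F_k\Lrm_{m/n}(j)\otimes\sign\bigr)=(Q_{m,n}\cdot1)(q,q^{-1}t).
\]
\end{maintheorem}

In \cite{Ma24} this formula is combined with \cite{Mel22} to settle the conjecture of \cite{GORS14} on the homology of torus knots. Our purpose is to give a simpler proof of Theorem \ref{thm:A}. It has two steps.

\subsection{Cuspidal $D$-modules and Hodge filtrations}
The filtration $F$ is inherited from a cuspidal $D$-module $\Nbf$ on $\mathfrak{sl}_m$. The first step (Theorem \ref{thm:character}) shows that the character of $\gr^F\Nbf$ is an explicit Laurent polynomial $P_{m,n}$ divided by a fixed denominator. As in \cite{Ma24}, we write $\Nbf$ as a direct image from the Springer resolution. From there we go straight to an Euler characteristic. The logarithmic Spencer complex computes this direct image, its graded pieces are equivariant vector bundles, and their weights are visible in a single coordinate chart.

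\subsection{Commutators}
Each operator $Q_{m,n}$ with $m\geq2$ is a multiple of the commutator of two earlier ones. The second step (Theorem \ref{thm:recursion}) shows that the polynomials $P_{m,n}$ obey the same rule, with composition replaced by the shuffle product. Both sides of the rule satisfy the wheel conditions and a degree bound, and they agree at one point. If they were different, a one-variable specialization of their difference would have more roots than its degree allows.

\subsection{Relation to earlier work}
Ma's proof first describes $\gr^F\Nbf$ as a coherent sheaf, on the model of \cite{Gin12}. This requires induction of equivariant Hodge modules, Laumon's formula, and a derived commuting variety built from a Hessenberg space. The character of the sheaf is then converted into $Q_{m,n}\cdot1$ by means of a shuffle identity of Negu\c{t} \cite{Neg22}, the Schiffmann--Vasserot isomorphism \cite{SV13}, and the identification of $Q_{m,n}$ with a Negu\c{t} element \cite{Neg14,BHMPS}. Finally, an undetermined power of $q$ is fixed by comparing \cite{GLWX17} with \cite{BEG03}. The extension to non-coprime pairs in \cite{BAHM26} follows the same method.

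We use none of these results. Beyond the definitions of the two sides of Theorem \ref{thm:A}, we quote only Saito's general theorems (Theorem \ref{thm:saito}) and textbook facts. The price is that we obtain the character alone, and not the description of the sheaf that underlies Ma's results on Hilbert schemes.

Several ideas are borrowed. The use of the Springer resolution, Deligne's lattice and Schur--Weyl duality is Ma's, and Theorem \ref{thm:character} is \cite[Proposition 4.2]{Ma24} with the power of $q$ determined. Computing a Hodge filtration from a logarithmic complex on a resolution goes back to Saito, and we follow Musta\c{t}\u{a} and Popa \cite{MP19}. Wheel conditions, degree bounds and specialization along geometric progressions are the tools of \cite{FHHSY} and \cite{Neg14}, and Theorem \ref{thm:recursion} can also be deduced from \cite{Neg14,Neg22}. Those works filter the shuffle algebra by specializations indexed by all partitions. In the coprime case one progression is enough, which is why Lemma \ref{lem:roots} is so short.

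\section{Cherednik algebras and cuspidal $D$-modules}\label{sec:basics}

Fix coprime positive integers $m,n$. Put $V=\C^m$, $G=\mathrm{SL}(V)$ and $\gfrak=\mathfrak{sl}(V)$. Let $Z\subset T\subset B\subset G$ be the center, the diagonal torus and the \emph{lower} triangular Borel subgroup, and let $\nfrak$ be the space of strictly lower triangular matrices. Compared with Sections 2--4 of \cite{Ma24}, the letters $m$ and $n$ are interchanged.

\subsection{Cuspidal $D$-modules}
Let $s\in\C^*$ act on $\gfrak$ as multiplication by $s^{-2}$. For $j\in\frac12\Z$ we write $q^j$ for the character $s^{2j}$, so that linear functions on $\gfrak$ have weight $q$. Equivariance of $D$-modules is meant in the strong sense: the Lie algebra of the group acts through the corresponding vector fields.

Let $\Nscr_r\subset\gfrak$ be the regular nilpotent orbit and $e\in\Nscr_r$. The stabilizer of $e$ in $G$ is the product of $Z$ and a connected unipotent group. Its stabilizer in $G\times\C^*$ is the semidirect product of this group with a copy of $\C^*$ coming from an $\mathfrak{sl}_2$-triple, so it also has component group $Z$. Hence there is a $G\times\C^*$-equivariant rank one connection $\Ecal$ on $\Nscr_r$ on which $\xi\in Z$ acts by $\xi^n$.

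\begin{defn}
The cuspidal $D$-module $\Nbf$ is the minimal extension of $\Ecal$ to $\gfrak$. We put $N=\Gamma(\gfrak,\Nbf)$.
\end{defn}

The monodromy of $\Ecal$ is finite, so $\Ecal$ is a polarizable variation of Hodge structure of type $(0,0)$. This gives $\Nbf$ a $G\times\C^*$-stable Hodge filtration $F$ (see Theorem \ref{thm:saito}). We index it so that its first nonzero term over the regular locus of $\gfrak$ is $F_0$. This is the filtration denoted by $F^0$ in \cite{Ma24}.

Let $H$ be the Euler vector field of $\gfrak$ plus the constant $\frac12\dim\gfrak$, and let $N(j)$ be its $j$-eigenspace. By equivariance, $N(j)$ is the part of $N$ of $\C^*$-weight $q^{j-\dim\gfrak/2}$.

\subsection{The Calaque--Enriquez--Etingof construction}
By \cite[Theorem 68]{CEE09}, there is an action of $\Hrm_{m/n}$ on $(N\otimes(V^*)^{\otimes n})^G$, and the resulting module is $\Lrm_{m/n}$. In this action $S_n$ permutes the tensor factors and the Euler element acts by $H$. The filtration in Theorem \ref{thm:A} is by definition
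\begin{equation}\label{eq:cee}
F_k\Lrm_{m/n}=\bigl(F_kN\otimes(V^*)^{\otimes n}\bigr)^G.
\end{equation}

\subsection{Bigradings and polynomial characters}
A character of $T$ that restricts to $\xi^n$ on $Z$ has the form $z^\nu=z_1^{\nu_1}\cdots z_m^{\nu_m}$ for a unique $\nu\in\Z^m$ with sum $n$. We always write such characters in this way. Let $\Sym$ denote the sum over all permutations of $z_1,\dots,z_m$, and set
\[
\chi_\nu=\Sym\frac{z^\nu}{\prod_{i<j}(1-z_j/z_i)}.
\]
For dominant $\nu$ this is the character of the simple module $V_\nu$. Given a sum over dominant weights, put
\[
\Bigl(\sum_\nu c_\nu\chi_\nu\Bigr)_\pol=\sum_{\nu_m\geq0}c_\nu s_\nu,
\]
where $s_\nu$ is the Schur function. Before applying this operation, we expand rational functions as power series in $q$ and $t$, allowing a negative power of $q$ as an overall factor.

It is convenient to give filtration degree $k$ the weight $(qt)^k$. So we define
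\[
\ch(\gr N)=\sum_{j,k}q^j(qt)^k\ch_T\gr^F_kN(j),\qquad
\Frob(\gr\Lrm_{m/n})=\sum_{j,k}q^j(qt)^k\Frob\gr^F_k\Lrm_{m/n}(j).
\]
The spaces $\gr^F_kN(j)$ are finite-dimensional, as the proof of Theorem \ref{thm:character} will show.

\begin{lem}\label{lem:schur-weyl}
We have $\Frob(\gr\Lrm_{m/n})=\ch(\gr N)_\pol$.
\end{lem}

\begin{proof}
By Schur--Weyl duality, $(V^*)^{\otimes n}=\bigoplus_\lambda V_\lambda^*\otimes\sigma_\lambda$, where $\lambda$ runs over the partitions of $n$ with at most $m$ parts and $\sigma_\lambda$ is the Specht module. Taking $G$-invariants is exact, so \eqref{eq:cee} gives
\[
\gr_k^F\Lrm_{m/n}(j)=\bigoplus_\lambda\Hom_G\bigl(V_\lambda,\gr^F_kN(j)\bigr)\otimes\sigma_\lambda.\qedhere
\]
\end{proof}

\section{Hodge filtrations on cuspidal $D$-modules}\label{sec:hodge}

\subsection{Hodge modules}
We use left $D$-modules, and write $f_\dagger$ and $f_!$ for the two direct images. The following general facts are all that we need from Hodge theory.

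\begin{thm}[Saito]\label{thm:saito}
Let $Y$ be a smooth variety.
\begin{enumerate}[\upshape(1)]
\item \cite[Theorem 3.21]{Sai90} A polarizable variation of Hodge structure on a smooth dense open subset of an irreducible closed subvariety of $Y$ extends uniquely to a polarizable Hodge module with that subvariety as strict support. The underlying $D$-module is the minimal extension.
\item \cite[3.b]{Sai90} Suppose that the open subset is the complement of a simple normal crossing divisor in $Y$, and that the variation has type $(0,0)$ and finite monodromy. Then the Hodge filtration of the extension is $F_k\Dcal_Y\cdot\Lcal$, where $\Lcal$ is Deligne's lattice with residues in $(-1,0]$.
\item \cite[Th\'eor\`eme 5.3.1]{Sai88} The filtered direct image of a polarizable Hodge module under a projective morphism of smooth varieties is strict, that is, its cohomology commutes with $\gr^F$. Its cohomology modules, with the induced filtrations, are polarizable Hodge modules.
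\end{enumerate}
\end{thm}

Saito works with rational coefficients. This causes no difficulty, because $\Ecal$ is a direct summand of the sum of its Galois conjugates, which is defined over $\Q$.

\subsection{Deligne's lattice on the Springer resolution}
For $0\leq i\leq m$ put $\alpha_i=\lfloor in/m\rfloor-in/m$, and define $\mu\in\Z^m$ by
\begin{equation}\label{eq:mu}
\mu_i=\Bigl\lfloor\frac{in}m\Bigr\rfloor-\Bigl\lfloor\frac{(i-1)n}m\Bigr\rfloor=\frac nm+\alpha_i-\alpha_{i-1}.
\end{equation}
We have $\alpha_0=\alpha_m=0$. By coprimality, $-\alpha_1,\dots,-\alpha_{m-1}$ is a permutation of $\frac1m,\dots,\frac{m-1}m$. Hence
\begin{equation}\label{eq:alpha}
-1<\alpha_i<0\quad(0<i<m),\qquad\sum_i\alpha_i=-\frac{m-1}2.
\end{equation}

Let $Y=G\times^B\nfrak$ be the Springer resolution, with its projective map $\pi:Y\to\gfrak$. It is covered by the $G$-translates of the chart $U\times\nfrak$, where $U$ is the upper unitriangular group. For $i<j$, let $y_{ij}$ be the $(i,j)$ entry on $U$ and $x_{ij}$ the $(j,i)$ entry on $\nfrak$. These coordinates are eigenfunctions for $T\times\C^*$:
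\begin{equation}\label{eq:weights}
x_{ij}\text{ has weight }qz_i/z_j,\qquad y_{ij}\text{ has weight }z_j/z_i.
\end{equation}
Let $o$ be the origin of the chart, and abbreviate $x_{i,i+1}$ to $x_i$.

The map $\pi$ is an isomorphism over $\Nscr_r$, which gives an open embedding $\iota:\Nscr_r\hookrightarrow Y$. Its complement is a simple normal crossing divisor $D$, with equation $x_1\cdots x_{m-1}=0$ in the chart. Let $\Lcal\subset\iota_*\Ecal$ be Deligne's lattice with residues in $(-1,0]$. By uniqueness, it is a $G\times\C^*$-equivariant line bundle.

\begin{lem}\label{lem:lattice}
On the chart, $\Lcal$ is generated by $u=\prod_{i=1}^{m-1}x_i^{\alpha_i}$. This section has weight $q^{-(m-1)/2}z^\mu$.
\end{lem}

\begin{proof}
The complement of $D$ in the chart is the product of a torus and an affine space. So $\Ecal$ is generated there by $u=\prod x_i^{\beta_i}$ for some rational $\beta_i\in(-1,0]$, and this $u$ generates $\Lcal$. The Lie algebra of $T\times\C^*$ acts through the connection, so $u$ has weight $\prod(qz_i/z_{i+1})^{\beta_i}$. Since $Z$ acts by $\xi^n$, the $T$-weight of $u$ is also $z^\nu$ for some $\nu\in\Z^m$ with sum $n$. Comparing the two expressions on the Lie algebra of $T$ gives $\beta_i=\nu_1+\dots+\nu_i-in/m$. Therefore $\beta_i=\alpha_i$ and $\nu=\mu$. The power of $q$ is given by \eqref{eq:alpha}.
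\end{proof}

Let $\wt\Nbf$ be the Hodge module on $Y$ that extends $\Ecal$.

\begin{lem}\label{lem:clean}
The direct image $\pi_\dagger\wt\Nbf$ lies in degree zero and is the Hodge module $\Nbf$.
\end{lem}

\begin{proof}
For $\alpha\notin\Z$, the $\Dcal_{\mathbb A^1}$-module $\C[x^{\pm1}]x^\alpha\cong\Dcal/\Dcal(x\partial_x-\alpha)$ is simple, and it is both the $!$-extension and the $\dagger$-extension of its restriction to $\C^*$. By Lemma \ref{lem:lattice} and \eqref{eq:alpha}, it follows that $\iota_!\Ecal=\wt\Nbf=\iota_\dagger\Ecal$. As $\pi$ is proper, we get
\[
(\pi\iota)_!\Ecal=\pi_\dagger\wt\Nbf=(\pi\iota)_\dagger\Ecal.
\]
Since $\pi\iota$ is a locally closed embedding, the left side lies in degrees $\leq0$ and the right side in degrees $\geq0$. So both equal the minimal extension $\Nbf$. By Theorem \ref{thm:saito}(3), $\pi_\dagger\wt\Nbf$ is a polarizable Hodge module. It extends the variation $\Ecal$, so Theorem \ref{thm:saito}(1) finishes the proof.
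\end{proof}

\subsection{The logarithmic Spencer complex}
Let $\Tcal=T_Y(-\log D)$ be the bundle of vector fields tangent to $D$. On the chart it has the commuting frame
\begin{equation}\label{eq:frame}
x_i\partial_{x_i}\quad(0<i<m),\qquad\partial_{x_{ij}}\quad(i+1<j),\qquad\partial_{y_{ij}}\quad(i<j).
\end{equation}
The Lie algebroid $\Tcal$ acts on $\Dcal_Y$ from the right and on $\Lcal$ from the left. The associated Chevalley--Eilenberg complex is the logarithmic Spencer complex $\mathrm{Sp}$. We filter it by
\[
\mathrm{Sp}^{-i}=\Dcal_Y\otimes_{\Ocal_Y}\wedge^i\Tcal\otimes\Lcal,\qquad
F_k\mathrm{Sp}^{-i}=F_{k-i}\Dcal_Y\otimes_{\Ocal_Y}\wedge^i\Tcal\otimes\Lcal.
\]
The construction is canonical, so $G\times\C^*$ acts on this filtered complex.

\begin{lem}[cf.\ {\cite[Proposition 6.1]{MP19}}]\label{lem:spencer}
The action map $\Dcal_Y\otimes\Lcal\to\wt\Nbf$ makes $\mathrm{Sp}$ a filtered resolution of $\wt\Nbf$.
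\end{lem}

\begin{proof}
It suffices to work on the chart. In the frame \eqref{eq:frame} and the generator $u$, the complex $\mathrm{Sp}$ is the Koszul complex for right multiplication on $\Dcal_Y$ by the commuting operators $x_i\partial_{x_i}-\alpha_i$, $\partial_{x_{ij}}$ $(i+1<j)$ and $\partial_{y_{ij}}$. Their symbols involve disjoint sets of variables, so they form a regular sequence. Hence $\mathrm{Sp}$ is a filtered resolution of the quotient of $\Dcal_Y$ by the left ideal they generate, with the order filtration. As in the previous proof, this quotient is $\Dcal_Yu=\wt\Nbf$. Its order filtration is the Hodge filtration by Theorem \ref{thm:saito}(2).
\end{proof}

\subsection{The character of $\gr N$}
Set
\[
\zeta(x)=\frac{(1-qtx)(1-q/x)(1-t/x)}{1-1/x},\qquad
\Delta_m=\prod_{i\neq j}(1-qz_i/z_j)(1-tz_i/z_j),
\]
and define
\begin{equation}\label{eq:P}
P_{m,n}=\left(\frac{1-qt}{q(1-t)}\right)^{m-1}\Sym\left(\frac{z^\mu\prod_{i<j}\zeta(z_i/z_j)}{\prod_{i=1}^{m-1}(1-tz_{i+1}/z_i)}\right).
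\end{equation}
In particular $P_{1,n}=z_1^n$. We also allow the pair $(1,0)$, for which $P_{1,0}=1$.

\begin{thm}\label{thm:character}
We have $\ch(\gr N)=P_{m,n}/\Delta_m$.
\end{thm}

\begin{proof}
Let $\Kcal$ be the relative canonical bundle of $\pi$. The transfer module $\Dcal_{\gfrak\leftarrow Y}$ is $\Kcal\otimes\pi^*\Dcal_\gfrak$. We filter it by order, starting in degree zero, which agrees with our indexing of $F$. By Lemma \ref{lem:spencer}, the filtered direct image of $\wt\Nbf$ is $R\pi_*C$, where $C=\Dcal_{\gfrak\leftarrow Y}\otimes_{\Dcal_Y}\mathrm{Sp}$. The graded pieces of $C$ are
\[
\gr_kC^{-i}=S^{k-i}\gfrak\otimes\wedge^i\Tcal\otimes\Lcal\otimes\Kcal,
\]
where $\gfrak$ stands for the constant vector fields, of $\C^*$-weight $q^{-1}$. By Lemma \ref{lem:clean} and strictness, the hypercohomology of $\gr_kC$ on $Y$ is $\gr^F_kN$, placed in degree zero. All these identifications are equivariant.

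Let $\Wcal$ be any equivariant vector bundle on $Y$. Its direct image on $G/B$ is associated with the $B$-module $\Gamma(\nfrak,\Wcal|_\nfrak)$. This is a graded free $\C[\nfrak]$-module, with character $\ch\Wcal_o/\prod_{i<j}(1-qz_i/z_j)$. So each $\C^*$-weight space of $H^*(Y,\Wcal)$ is finite-dimensional, and the Borel--Weil--Bott theorem gives the Euler characteristic
\begin{equation}\label{eq:bott}
\chi(Y,\Wcal)=\Sym\frac{\ch\Wcal_o}{\prod_{i<j}(1-qz_i/z_j)(1-z_j/z_i)}.
\end{equation}
We may therefore take Euler characteristics weight by weight. Including the shift in $H$, we obtain
\begin{equation}\label{eq:euler}
\ch(\gr N)=q^{\dim\gfrak/2}\sum_{r\geq0}(qt)^r\ch S^r\gfrak\cdot\sum_i(-qt)^i\chi(Y,\wedge^i\Tcal\otimes\Lcal\otimes\Kcal).
\end{equation}

It remains to list the weights. From \eqref{eq:weights}, \eqref{eq:frame} and Lemma \ref{lem:lattice},
\begin{align*}
\sum_r(qt)^r\ch S^r\gfrak&=(1-t)^{1-m}\prod_{i\neq j}(1-tz_i/z_j)^{-1},\\
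\sum_i(-qt)^i\ch\wedge^i\Tcal_o&=(1-qt)^{m-1}\prod_{i+1<j}(1-tz_j/z_i)\prod_{i<j}(1-qtz_i/z_j),\\
q^{\dim\gfrak/2}\ch(\Lcal\otimes\Kcal)_o&=q^{(m^2-1)/2}\cdot q^{-(m-1)/2}z^\mu\cdot q^{\binom m2-(m^2-1)}=q^{1-m}z^\mu.
\end{align*}
Substituting these into \eqref{eq:bott} and \eqref{eq:euler} and multiplying by $\Delta_m$ gives \eqref{eq:P}.
\end{proof}

\section{Elliptic Hall algebras and bigraded characters}\label{sec:eha}

\subsection{The polynomial representation}
Put $M=(1-q)(1-t)$ and $\Omega[X]=\sum_{k\geq0}h_k[X]$, where brackets denote plethystic substitution. As in \cite{Ma24}, $Q_{m,n}$ is the element $p_1[-MX^{m,n}]$ in the notation of \cite{BHMPS}. Its action on $\Lambda$ is determined by two rules. The first \cite[Proposition 3.3.4]{BHMPS} is
\begin{equation}\label{eq:vertex}
\sum_{a\in\Z}(-u)^aQ_{1,a}f[X]=f[X+M/u]\,\Omega[-uX].
\end{equation}
For the second, let $m\geq2$. There is a unique splitting
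\begin{equation}\label{eq:split}
(m,n)=(a,b)+(a',b'),\qquad a,a'\geq1,\quad b,b'\geq0,\quad ab'-a'b=1,
\end{equation}
obtained by taking $a$ inverse to $n$ modulo $m$. Both summands are coprime pairs, and
\begin{equation}\label{eq:Qrec}
MQ_{m,n}=Q_{a',b'}Q_{a,b}-Q_{a,b}Q_{a',b'}.
\end{equation}
This is one of the defining relations of the elliptic Hall algebra; see \cite[Definition 6.4]{BS12} and the dictionary in \cite[Section 3.2]{BHMPS}. In \cite{BGLX16}, the operators $(-1)^nQ_{m,n}$ are defined by these two rules.

For symmetric Laurent polynomials $f$ in $a$ variables and $f'$ in $a'$ variables, their shuffle product is
\[
f*f'=\sum_{A,A'}f(z_A)f'(z_{A'})\prod_{i\in A,\,j\in A'}\zeta(z_i/z_j).
\]
The sum is over the partitions of $\{1,\dots,a+a'\}$ into sets $A,A'$ of sizes $a,a'$. The result is symmetric and has at most simple poles along $z_i=z_j$, so it is a Laurent polynomial. The product is associative, and
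\[
z^{a_1}*\dots*z^{a_m}=\Sym\Bigl(z_1^{a_1}\cdots z_m^{a_m}\prod_{i<j}\zeta(z_i/z_j)\Bigr).
\]
Let $\omega$ be the involution of $\Lambda$ exchanging $e_k$ and $h_k$. The next lemma is standard (cf.\ \cite[Section 3.5]{BHMPS}), and we include its proof.

\begin{lem}\label{lem:vertex}
For all integers $a_1,\dots,a_m$,
\[
\omega(Q_{1,a_1}\cdots Q_{1,a_m}\cdot1)=\bigl((z^{a_1}*\dots*z^{a_m})/\Delta_m\bigr)_\pol.
\]
\end{lem}

\begin{proof}
Put $\gamma(x)=\frac{1-qtx}{(1-qx)(1-tx)}$, so that $\Omega[-Mx]=(1-x)\gamma(x)$, and write
\[
z_1^{a_1}\cdots z_m^{a_m}\prod_{i<j}\gamma(z_i/z_j)=\sum_\nu c_\nu z^\nu.
\]
Then the right side of the lemma is $\sum_\nu c_\nu(\chi_\nu)_\pol$. Iterating \eqref{eq:vertex} shows that the left side is the coefficient of $u_1^{a_1}\cdots u_m^{a_m}$ in
\[
\prod_i\Omega[u_iX]\prod_{i<j}(1-u_j/u_i)\gamma(u_j/u_i).
\]
By the Vandermonde identity, this coefficient is $\sum_\nu c_\nu\det(h_{\nu_i-i+j})_{i,j}$.

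It remains to see that $\det(h_{\nu_i-i+j})=(\chi_\nu)_\pol$. Both sides are alternating in the numbers $\nu_i-i$, so we may assume that $\nu$ is dominant. If $\nu_m\geq0$, this is the Jacobi--Trudi identity. If $\nu_m<0$, the last row of the determinant vanishes.
\end{proof}

\subsection{Admissible polynomials}
For a rational function $f$ of $z_1,\dots,z_m$ and a subset $I\subset\{1,\dots,m\}$, let $\deg_If$ be the degree in $s$ of $f$ after the substitution $z_i\mapsto sz_i$ for $i\in I$. Here degree means order of growth at $s=\infty$. We have
\begin{equation}\label{eq:asymptotic}
\zeta(x)\sim-qtx\quad\text{and}\quad\zeta(1/x)\sim-qtx\qquad\text{as }x\to\infty.
\end{equation}
So $\deg_I\zeta(z_i/z_j)$ is $1$ if exactly one of $i,j$ lies in $I$, and $0$ otherwise.

\begin{defn}
Let $f$ be a symmetric Laurent polynomial in $m$ variables over $\C(q,t)$, homogeneous of degree $n$. We call $f$ \emph{admissible} if the following hold.
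\begin{itemize}
\item[(W)] It vanishes on every \emph{wheel}, that is, whenever three of the variables satisfy
\[
\{z_i/z_j,\ z_j/z_l,\ z_l/z_i\}=\{q,\ t,\ (qt)^{-1}\}.
\]
\item[(D)] For every subset $I$ of size $k$, we have $\deg_If\leq k(m-k)+kn/m$.
\end{itemize}
We also put $\ev(f)=f(1,q,\dots,q^{m-1})$.
\end{defn}

Admissible polynomials form a vector space. The next lemma shows that its dimension is at most one.

\begin{lem}\label{lem:roots}
If $f$ is admissible and $\ev(f)=0$, then $f=0$.
\end{lem}

\begin{proof}
Suppose that $f\neq0$, and consider the Laurent polynomials in $s$
\[
f_k(s)=f(s,qs,\dots,q^{k-1}s,z_{k+1},\dots,z_m).
\]
We have $f_1\neq0$ and $f_m=s^n\ev(f)=0$. Choose $k$ with $0<k<m$ such that $f_k\neq0$ and $f_{k+1}=0$.

Apply (D) to $\{1,\dots,k\}$ and to its complement. By homogeneity, every exponent of $s$ in $f_k$ lies within $k(m-k)$ of $kn/m$. Since $kn/m$ is not an integer, this leaves $2k(m-k)$ consecutive exponents. So $f_k$ has fewer than $2k(m-k)$ nonzero roots.

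Now fix $j>k$. Since $f$ is symmetric and $f_{k+1}=0$, the polynomial $f_k$ vanishes when $z_j=q^ks$ or $z_j=q^{-1}s$. By (W), it also vanishes when $z_j=q^its$ or $z_j=q^{i-1}t^{-1}s$ with $0<i<k$, because then $q^{i-1}s$, $q^is$ and $z_j$ form a wheel. This gives $2k$ roots for each of the $m-k$ values of $j$. They are distinct and nonzero, which is a contradiction.
\end{proof}

The zeros of $\zeta$ are $q$, $t$ and $(qt)^{-1}$. Given values of the variables, draw an arrow $i\to j$ whenever $\zeta(z_i/z_j)=0$. A wheel gives an oriented triangle. In the point $(1,q,\dots,q^{m-1})$, each entry has an arrow to the previous one. No two variables coincide at this point or at a generic point of a wheel, so the sums below can be evaluated term by term. Put $\kappa_m=\prod_{1\leq i<j\leq m}\zeta(q^{i-j})$.

\begin{lem}\label{lem:P}
The function $P_{m,n}$ is an admissible Laurent polynomial, and
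\[
\ev(P_{m,n})=q^{(m-1)(n-1)/2}(1-t)^{1-m}\kappa_m.
\]
\end{lem}

\begin{proof}
Let $R$ be the function being symmetrized in \eqref{eq:P}. Each denominator $1-tz_{i+1}/z_i$ cancels a factor of $\zeta(z_i/z_{i+1})$. So $R$ has only simple poles along $z_i=z_j$, and $\Sym R$ is a Laurent polynomial. Moreover, $R$ vanishes as soon as there is an arrow $i\to j$ with $i<j$, unless $j=i+1$ and $z_i/z_j=t$.

An oriented triangle has an increasing arrow. If that arrow is an exceptional one, $i\to i+1$, then the remaining path $i+1\to l\to i$ contains a second increasing arrow. In a wheel, the ratio along this second arrow is not $t$. So $R$ vanishes on every wheel, which proves (W).

For (D), let $|I|=k$, and let $\epsilon_i$ be $1$ for $i\in I$ and $0$ otherwise. By \eqref{eq:mu} and \eqref{eq:asymptotic},
\[
\deg_IR=k(m-k)+\frac{kn}m+\sum_{i=1}^{m-1}\Bigl(\alpha_i(\epsilon_i-\epsilon_{i+1})-\max(0,\epsilon_{i+1}-\epsilon_i)\Bigr).
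\]
Each summand is $0$, $\alpha_i$ or $-\alpha_i-1$, so it is at most $0$ by \eqref{eq:alpha}. This holds for every $I$, and (D) follows.

Finally, the only ordering of $1,q,\dots,q^{m-1}$ without an increasing arrow is $z_i=q^{i-1}$, so only this ordering contributes to $\ev(\Sym R)$. There the product of the $\zeta(z_i/z_j)$ is $\kappa_m$ and the denominator is $(1-qt)^{m-1}$. The monomial $z^\mu$ becomes the power of $q$ with exponent
\[
\sum_i(i-1)\mu_i=\frac{n(m-1)}2-\sum_i\alpha_i=\frac{(m-1)(n+1)}2.
\]
Multiplying by the prefactor in \eqref{eq:P} gives the stated value.
\end{proof}

\subsection{The commutator recursion}

\begin{thm}\label{thm:recursion}
For $m\geq2$ and the splitting \eqref{eq:split}, we have
\[
MP_{m,n}=P_{a',b'}*P_{a,b}-P_{a,b}*P_{a',b'}.
\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:roots} and \ref{lem:P}, it suffices to show that the right side is admissible and that $\ev$ takes the same value on both sides. The right side is the sum, over partitions $A\sqcup A'$ with $|A|=a$ and $|A'|=a'$, of the terms
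\begin{equation}\label{eq:term}
P_{a,b}(z_A)\,P_{a',b'}(z_{A'})\Bigl(\prod_{i\in A,\,j\in A'}\zeta(z_j/z_i)-\prod_{i\in A,\,j\in A'}\zeta(z_i/z_j)\Bigr).
\end{equation}

\emph{Condition} (W). If a wheel lies inside $A$ or inside $A'$, then one of the first two factors vanishes, by Lemma \ref{lem:P}. Otherwise its triangle has an arrow from $A$ to $A'$ and an arrow from $A'$ to $A$, so both products vanish.

\emph{Condition} (D). Let $|I|=k$, $|I\cap A|=l$ and $|I\cap A'|=l'$. By Lemma \ref{lem:P} and \eqref{eq:asymptotic}, the $I$-degree of \eqref{eq:term} is at most $k(m-k)+d$, where $d=\lfloor lb/a\rfloor+\lfloor l'b'/a'\rfloor$. Since $mb-na=-1$ and $mb'-na'=1$, we have
\[
md-kn\leq\frac{l'}{a'}-\frac la\leq1.
\]
If $I\neq A'$, the second inequality is strict. Then the integer $md-kn$ is at most $0$, as required. If $I=A'$, the two products in \eqref{eq:term} have the same leading term by \eqref{eq:asymptotic}. We may then replace $d$ by $d-1$, and $m(d-1)-kn\leq0$.

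\emph{The value of} $\ev$. In a shuffle product, a term survives $\ev$ only if no arrow leaves the variables of the first factor. So the first factor must receive the lowest powers of $q$. Using the homogeneity of the second factor and Lemma \ref{lem:P}, we get
\[
\ev(P_{a',b'}*P_{a,b})=q^{g+a'b}(1-t)^{2-m}\kappa_m,\qquad
\ev(P_{a,b}*P_{a',b'})=q^{g+ab'}(1-t)^{2-m}\kappa_m,
\]
where $2g=(a-1)(b-1)+(a'-1)(b'-1)$. The relation $ab'=a'b+1$ gives $g+a'b=(m-1)(n-1)/2$. Hence the two values are $(1-t)\ev(P_{m,n})$ and $q(1-t)\ev(P_{m,n})$. Their difference is $M\ev(P_{m,n})$.
\end{proof}

\subsection{Bigraded characters}

\begin{thm}\label{thm:final}
For all coprime positive integers $m,n$, we have $\Frob(\gr\Lrm_{m/n})=\omega(Q_{m,n}\cdot1)$. Equivalently, Theorem \ref{thm:A} holds.
\end{thm}

\begin{proof}
By \eqref{eq:Qrec} and Theorem \ref{thm:recursion}, the operators $Q_{m,n}$ and the polynomials $P_{m,n}$ are built by the same recursion, from $Q_{1,a}$ and $P_{1,a}=z^a$ respectively. By induction on $m$, there are coefficients $c_{\mathbf a}\in\Z[M^{-1}]$, almost all zero, such that both
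\[
Q_{m,n}=\sum_{\mathbf a}c_{\mathbf a}\,Q_{1,a_1}\cdots Q_{1,a_m}
\qquad\text{and}\qquad
P_{m,n}=\sum_{\mathbf a}c_{\mathbf a}\,z^{a_1}*\dots*z^{a_m}.
\]
Lemma \ref{lem:vertex}, Theorem \ref{thm:character} and Lemma \ref{lem:schur-weyl} now give, in this order,
\[
\omega(Q_{m,n}\cdot1)=(P_{m,n}/\Delta_m)_\pol=\ch(\gr N)_\pol=\Frob(\gr\Lrm_{m/n}).
\]
Tensoring with $\sign$ applies $\omega$. Replacing $t$ by $q^{-1}t$ turns the weight $q^j(qt)^k$ into $q^jt^k$. This yields Theorem \ref{thm:A}.
\end{proof}

\begin{rem}
The shuffle identity used in \cite[Proposition 4.3]{Ma24} also follows from Lemma \ref{lem:roots}. Indeed, the proof of Lemma \ref{lem:P} applies to
\[
\Sym\left(\frac{z^\mu z_1z_m^{-1}\prod_{i<j}\zeta(z_i/z_j)}{\prod_{i=1}^{m-1}(1-qtz_i/z_{i+1})}\right),
\]
with $(qt)^{-1}$ as the exceptional ratio, and gives the same value of $\ev$. So this polynomial equals $P_{m,n}$. Dividing by $\Delta_m$ recovers the formula for $\omega(Q_{m,n}\cdot1)$ in \cite[Corollary 3.7.2]{BHMPS}.
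\end{rem}

\end{document}
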